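\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Sim}{\boldsymbol{\Delta}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\Small}{\operatorname{Small}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\apd}{\operatorname{apd}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\elim}{\operatorname{elim}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\spoke}{\mathsf{spoke}}

\title{Induction-Recursion in Univalent Models}
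\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Induction-recursion defines a small type together with a function from it to a
possibly large type. Dybjer and Setzer gave it a model in sets. Whether it
exists in models of the univalence axiom, with or without path constructors,
has been an open problem. This paper shows that it does.

More precisely, every Grothendieck $\infty$-topos has a presentation in which
the univalent universe of any sufficiently large Mahlo cardinal is closed under
higher inductive-recursive types. Both the decoding function and the eliminator
compute judgementally on point constructors, and the target of the decoding is
arbitrary. In simplicial sets we also obtain the finite axiomatisation of Dybjer
and Setzer, and we show that a universe is closed under induction-recursion if
and only if its cardinal is Mahlo.

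The construction resembles the one by which Gylterud and Stenholm obtain their
universes of iterative $n$-types. We treat the decoding function as a membership
family, build this family as a large inductive type, show that its type of
elements is essentially small, and then generate hereditarily a small copy with
definitional decoding. As an application, we obtain inductive-recursive types
whose decoding has any prescribed truncation level.
\end{abstract}

\section{Introduction}

\emph{Induction-recursion} is the principle that a type $X$ may be generated by
constructors while a function $T : X \to D$ is being defined by recursion, with
the constructors allowed to consult the values of $T$ \cite{dybjer}. It is
available in Agda, where it is the usual way to define universes. Dybjer and
Setzer justified it by a model in sets, using a Mahlo cardinal
\cite{dybjer-setzer}. That model refutes univalence, so it says nothing about
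the use of the principle in homotopy type theory (HoTT). Do inductive-recursive
types, and their higher versions with path constructors, exist in univalent
models? The question is on the list of open problems in HoTT maintained at the
nLab \cite{nlab}, and Lumsdaine and Shulman name the higher case among the
problems left open by their semantics of higher inductive types
\cite[Section 1]{lumsdaine-shulman}. We answer it positively.

The standard example shows what is at stake. Let $U$ be a univalent universe and
take $D$ to be $U$. We ask for $X : U$ and $T : X \to U$ with a code for the
natural numbers and a constructor
\[
  \mathsf{pi} : \prod_{a:X}\,(T\,a \to X) \to X,
  \qquad T(\mathsf{pi}\,a\,b) \equiv \prod_{z : T a} T(b\,z).
\]
The arity of $b$ is only known once $a$ has been decoded, so no bound on the
arities is given in advance. Nevertheless $X$ has to be small. In the higher
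version we may add a constructor which turns each equivalence $T\,a \simeq T\,b$
into a path $a = b$, as proposed by Shulman \cite{shulman-hiru}. Then $X$ becomes
a univalent universe.

In a homotopical model the requirements on $X$ pull in different directions. The
type $X$ must be a fibration over its context of parameters. Adding fillers
freely achieves this, but the context is in general large, and the fibres then
become large as well. One may hope to replace the result by an equivalent small
fibration, but after that the equation for $T$ holds only up to homotopy.

Our route resembles the construction of the universes $V^n$ by Gylterud and
Stenholm \cite{gylterud-stenholm}. They view a small type with a map to $D$ as a
multiset of elements of $D$, whose membership types are the fibres of the map.
They call a membership relation $U$-like when its types of elements are
essentially small. They obtain their initial algebras by starting from a large
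inductive type and keeping what is hereditarily of the right form, and the
resulting universes decode definitionally. We take three corresponding steps.
First, in terms of the family $d \mapsto \fib T\,d$ the recursion disappears, and
we are left with a large inductive family over $D$. Second, this family is
$U$-like. Since being $U$-like is a proposition, it can be checked over one small
context at a time, where the Mahlo property supplies a bound on the arities.
Third, we generate a new algebra hereditarily from the constructors and from one
auxiliary operation, which ties it to the small copy just found. This algebra is
small, and it satisfies the equations on the nose.

\subsection{Contributions}

The paper contains the following results.
\begin{itemize}
\item Closure of Mahlo universes under higher inductive-recursive types, with
  judgemental computation on point constructors, in a presentation of every
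  Grothendieck $\infty$-topos (Theorem \ref{main}).
\item A general existence theorem behind this, which allows cells of any
  dimension (Theorem \ref{hereditary}).
\item A simplicial model of the Dybjer--Setzer axiomatisation, in which
  definitions range over an internal type of codes, together with a proof that
  the Mahlo hypothesis cannot be weakened there (Theorem \ref{simplicial}).
\item Inductive-recursive types with $n$-truncated decoding, and in particular a
  least small univalent universe closed under any given operator
  (Theorem \ref{truncated} and Corollary \ref{univalent-mahlo}).
\end{itemize}

\subsection{Formalisation}

The proofs have not been checked by a computer. Those about models are carried
out in ZFC. We use textbook facts about model categories and locally presentable
categories \cite{adamek-rosicky}, and basic results from the HoTT Book
\cite{hottbook}. The other results we rely on are stated in the next subsection
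and in Section \ref{section-codes}.

\subsection{Notation and universes}\label{section-notation}

The type theory is that of the HoTT Book, with judgemental $\eta$-rules for
$\Sigma$ and $\Pi$. We use the following notation.
\begin{itemize}
\item $\equiv$ is judgemental equality, and $\pi_0,\pi_1$ are the projections of
  a $\Sigma$-type.
\item $U$ is the univalent universe under discussion.
\item $\Po^\infty_U D$ is $\sum_{X:U}(X \to D)$, and $\Po^{n+1}_U D$ is the
  subtype where the map is $n$-truncated, as in \cite{gylterud-stenholm}.
\item $\Small(Z)$ is $\sum_{A:U}(A \simeq Z)$. A type $Z$ is \emph{essentially
  $U$-small} if this is inhabited, and \emph{locally $U$-small} if its identity
  types are essentially $U$-small.
\item The \emph{size} of a presheaf is the number of its elements. A presheaf is
  \emph{$\kappa$-small} if its size is less than $\kappa$. A map is
  $\kappa$-small if its pullback along every map from a representable is.
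\item $u^*$ is pullback along $u$, and its right adjoint is called
  \emph{pushforward}. The $n$-simplex is $\Sim^n$.
\item A \emph{club} is a closed unbounded subset of $\kappa$. An inaccessible
  $\kappa$ is \emph{Mahlo} if every club contains a regular cardinal.
\end{itemize}
Two theorems of the type theory will be needed.
\begin{itemize}
\item[(S1)] $\Small(Z)$ is a proposition \cite[Section 4.1]{gylterud-stenholm}.
\item[(S2)] A retract of an essentially $U$-small type is essentially $U$-small
  \cite{shulman-idempotents,dejong-escardo}.
\end{itemize}

\begin{definition}\label{def-model}
A \textbf{model} is a presheaf category $\E$ with a cofibrantly generated, right
proper, simplicial model structure and an infinite cardinal $\kappa_0$, such
that:
\begin{enumerate}
\item The cofibrations are the monomorphisms.
\item The tensor of $Y$ with a simplicial set $L$ is the product of $Y$ with
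  $L \otimes 1$. We write it $Y \times L$.
\item For every inaccessible $\kappa > \kappa_0$ there is a univalent fibration,
  with fibrant base $U_\kappa$, whose pullbacks are exactly the $\kappa$-small
  fibrations.
\item Type theory is interpreted with fibrant objects as contexts, fibrations as
  types and sections as terms. Up to isomorphism, $\Sigma$ is composition, $\Pi$
  is pushforward, and identity types are the objects of paths $Y^{\Sim^1}$
  formed over the context. The $U_\kappa$ are universes closed under these type
  formers, and they contain the finite types, $\mathbb{N}$ and the spheres.
\end{enumerate}
\end{definition}

Simplicial sets form a model with $\kappa_0 = \aleph_0$ \cite{kapulkin-lumsdaine}.
By a theorem of Shulman, every Grothendieck $\infty$-topos is presented by a model
\cite{shulman-toposes}. His presentations are categories of enriched simplicial
presheaves. These are ordinary presheaf categories, since the objects
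$\Sim^n \times \mathcal{D}(-,d)$ generate and mapping out of them preserves all
colimits.

We enlarge $\kappa_0$ so that it bounds the number of morphisms of the site, the
size of $L \otimes 1$ for finite $L$, and the number and the sizes of the
generating cofibrations and generating acyclic cofibrations. In any model,
pullback along a fibration preserves acyclic cofibrations, by right properness.
Hence pushforward along a fibration preserves fibrations and weak equivalences
between them.

\section{Inductive-recursive signatures}\label{section-signatures}

In this section we say which definitions are to be interpreted, and by which
rules. The point constructors follow Dybjer's schema \cite{dybjer}, without
indices. Fix a context $\Gamma$ of parameters and a type $D$ in $\Gamma$, of any
size.

\subsection{Telescopes}

The arguments of a constructor may depend on earlier recursive arguments, but
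only through their decodings. We therefore describe them by what they look like
after decoding.

\begin{definition}
A \textbf{telescope} $\Theta$, and its \textbf{shadow} $\Theta[D]$ extending the
context $\Gamma$, are defined inductively. The empty telescope has empty shadow.
If $A : U$ is a term in the context $\Gamma.\Theta[D]$, then $\Theta$ may be
extended by
\begin{itemize}
\item a \textbf{side argument} $(a : A)$, which adds $a : A$ to the shadow, or
\item a \textbf{recursive argument} $(g : A \to \bullet)$, which adds
  $h : A \to D$ to the shadow.
\end{itemize}
In both cases $A$ is called the \textbf{arity} of the argument.
\end{definition}

Given a type $X$ with a map $T : X \to D$, we define $\Theta[X]$ and a map
$T : \Theta[X] \to \Theta[D]$ by the same induction. After the arguments $x$, a
side argument is an element of $A(T x)$, and $T$ leaves it unchanged. A recursive
argument is a function $g : A(T x) \to X$, and $T$ sends it to $T \circ g$.

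\subsection{Constructors}

\begin{definition}
A \textbf{point constructor} $c$ consists of a telescope $\Theta_c$ and a term
$d_c : D$ in $\Gamma.\Theta_c[D]$. A pair $(X,T)$ \textbf{carries} $c$ if it is
equipped with a function $c : \Theta_c[X] \to X$ such that
$T(c\,x) \equiv d_c(T x)$.
\end{definition}

\begin{definition}
Fix a finite list of point constructors. The \textbf{point terms} $t$ over a
telescope $\Theta$, and their shadows $t[D] : D$ in $\Gamma.\Theta[D]$, are
defined inductively.
\begin{itemize}
\item If $(g : A \to \bullet)$ occurs in $\Theta$ and $a : A$ is a term in
  $\Gamma.\Theta[D]$, then $g(a)$ is a point term, with shadow $h(a)$.
\item $c(t_1,\dots,t_m)$ is a point term if each $t_k$ fits the $k$-th argument
  of $\Theta_c$. Let $A$ be the arity of that argument, evaluated at the shadows
  of $t_1,\dots,t_{k-1}$. For a side argument, $t_k$ is a term of $A$ in
  $\Gamma.\Theta[D]$, and is its own shadow. For a recursive argument, $t_k$ is
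  a point term over $\Theta,(a:A)$, and contributes the shadow
  $\lambda a.\,t_k[D]$. The shadow of $c(t_1,\dots,t_m)$ is $d_c$ applied to
  these shadows.
\end{itemize}
\end{definition}

If $(X,T)$ carries the point constructors, then by induction every point term has
a value $t[X] : \Theta[X] \to X$, and $T(t[X]\,x) \equiv t[D](T x)$.

\begin{definition}
A \textbf{signature} is a finite list of point constructors together with a
finite list of path constructors. A \textbf{path constructor} $p$ consists of a
telescope $\Theta_p$, two point terms $l_p, r_p$ over it, and a term
$e_p : l_p[D] = r_p[D]$ in $\Gamma.\Theta_p[D]$.
\end{definition}

\begin{example}
The constructor $\mathsf{pi}$ of the introduction has a recursive argument $a$ of
arity $1$, followed by a recursive argument of arity $T\,a$. Shulman's path
constructor has recursive arguments $a,b$ of arity $1$ and a side argument of
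arity $T\,a \simeq T\,b$. Its endpoints are $a$ and $b$, and $e_p$ is given by
univalence.
\end{example}

\subsection{The rules}

\begin{definition}\label{def-rules}
The universe $U$ \textbf{has the higher inductive-recursive type} of a signature
if the following are given in the context $\Gamma$.
\begin{enumerate}
\item A type $X : U$ and a map $T : X \to D$ carrying the point constructors.
\item For each path constructor, a function
  $p : \prod_{x:\Theta_p[X]} l_p[X]\,x = r_p[X]\,x$ and identifications
  $\ap_T(p\,x) = e_p(T x)$.
\item An eliminator into every universe $U'$, as follows. Let $M : X \to U'$, and
  equip $\widetilde M := \sum_{x:X} M\,x$ with the map $T \circ \pi_0$. Assume
  methods
  \[ m_c : \prod_{y : \Theta_c[\widetilde M]} M\bigl(c(\pi_0\,y)\bigr), \]
  by which $\widetilde M$ carries the point constructors. Assume also methods
  $m_p$, which give for each $y : \Theta_p[\widetilde M]$ a dependent path over
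  $p(\pi_0\,y)$ from $\pi_1(l_p[\widetilde M]\,y)$ to
  $\pi_1(r_p[\widetilde M]\,y)$. Then there is $\elim : \prod_{x:X} M\,x$ with
  \[ \elim(c\,x) \equiv m_c(\tilde x), \qquad
     \apd_{\elim}(p\,x) = m_p(\tilde x). \]
\end{enumerate}
Here $\pi_0\,y$ forgets the second component of each recursive argument, and
$\tilde x$ pairs each recursive argument with its image under $\elim$.
\end{definition}

\textbf{Remark:} The eliminator is a term in the context which extends $\Gamma$
by $M$ and the methods. So, as with a declaration in Agda, all instances of the
rules arise by substitution into finitely many terms for each $U'$. Since
$\Gamma$ may contain variables for $D$, for the arities and for the decodings,
there is no further coherence problem to solve.

\section{Algebras for a signature}

We now pass to the semantics. Until the end of Section \ref{section-hereditary},
fix a model $\E$, a Mahlo cardinal $\kappa > \kappa_0$, a fibrant object $\Gamma$
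and a fibration $D \to \Gamma$. We write $U$ for $U_\kappa$ and say \emph{small}
for $\kappa$-small. As $\kappa$ is inaccessible, small maps are closed under
pullback, composition and exponentials.

For $u : \Delta \to \Gamma$, a \emph{family over $\Delta$} is an object $Y$ with a
map $T : Y \to u^*D$. We often write $D$ for $u^*D$. The family is \emph{fibrant}
if $Y \to \Delta$ is a fibration, and \emph{small} if $Y \to \Delta$ is a small
map. Note that $T$ itself is not required to be a fibration.

\subsection{Argument functors}

The next definition collects all that we use about telescopes.

\begin{definition}
An \textbf{argument functor} $\Theta$ gives, for each $\Delta \to \Gamma$, a
functor from families over $\Delta$ to $\E/\Delta$. These functors commute with
pullback up to coherent isomorphism, and satisfy:
\begin{itemize}
\item[(A1)] $\Theta$ preserves monomorphisms and $\kappa$-filtered colimits.
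\item[(A2)] $\Theta$ sends small families to small maps, and fibrant families to
  fibrations.
\item[(A3)] $\Theta$ preserves weak equivalences between fibrant families.
\item[(A4)] Let $\Delta$ be a small object, and let $(Y_\alpha)_{\alpha<\kappa}$
  be a continuous chain of inclusions of small families over $\Delta$. There is
  a club $C$ such that
  $\Theta(Y_\lambda) = \bigcup_{\alpha<\lambda}\Theta(Y_\alpha)$ for every
  regular $\lambda \in C$.
\end{itemize}
\end{definition}

\begin{proposition}\label{telescopes}
Every telescope defines an argument functor $\Theta$. For a fibrant family $Y$
over a context, $\Theta(Y)$ is the interpretation of $\Theta[Y]$.
\end{proposition}

\begin{proof}
We use induction on the telescope. The empty one gives $\Theta(Y) = \Delta$.
Suppose that $\Theta'$ extends $\Theta$ by an argument whose arity is the small
fibration $A \to \Theta(D)$, and let $A_Y$ be its pullback to $\Theta(Y)$. For a
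side argument, put $\Theta'(Y) := A_Y$. For a recursive argument, put
$\Theta'(Y) := [A_Y,Y]$, the exponential in $\E/\Theta(Y)$ from $A_Y$ to the
pullback of $Y \to \Delta$.

These constructions commute with pullback and agree with the interpretation of
the syntax. They also preserve small maps and fibrations, which gives (A2). An
element of $\Theta'(Y)$ is an element $x$ of $\Theta(Y)$, together with either an
element of $A$ over $T x$ or a map from the small object $x^*A_Y$ to $Y$ over
$\Delta$. This description gives (A1).

For (A3), let $Y \to Y'$ be a weak equivalence of fibrant families. The map
$A_Y \to A_{Y'}$ is a pullback of the weak equivalence $\Theta(Y) \to \Theta(Y')$
along a fibration, so it is a weak equivalence. For a recursive argument we
factor the map as
\[ [A_Y,Y] \longrightarrow [A_Y,Y'] \longrightarrow [A_{Y'},Y']. \]
The first map is a weak equivalence, because pullback and pushforward along the
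fibration $A_Y \to \Theta(Y)$ preserve weak equivalences between fibrations. The
second is again a pullback of $\Theta(Y) \to \Theta(Y')$ along a fibration.

For (A4), let $C$ be a club which works for $\Theta$. Each $A_{Y_\alpha}$ is a
small object; call its size $\mu(\alpha)$. Let $C'$ be the club of those
$\lambda \in C$ above $\kappa_0$ which are closed under $\mu$, and take a regular
$\lambda \in C'$. An element of $\Theta'(Y_\lambda)$ lies over some
$x \in \Theta(Y_\alpha)$ with $\alpha < \lambda$. For a side argument, this is
all we need. For a recursive argument, $x^*A_{Y_\alpha}$ has size at most
$\kappa_0 \cdot \mu(\alpha) < \lambda$. By regularity, any map from it to
$Y_\lambda$ lands in some $Y_\beta$ with $\alpha \le \beta < \lambda$.
\end{proof}

\subsection{Cell signatures}

Point and path constructors are both instances of the following notion, which is
a version relative to $D$ of the cell monads of \cite{lumsdaine-shulman}.

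\begin{definition}
A \textbf{cell signature} is a finite list of cells. We define cells and
\textbf{algebras} by induction on the list, in such a way that $D$ is the
terminal algebra. An algebra for the empty list is a family. A further
\textbf{cell} consists of
\begin{itemize}
\item an argument functor $\Theta$ and an inclusion $K \subseteq L$ of finite
  simplicial sets,
\item a \textbf{boundary} $b_Y : \Theta(Y) \times K \to Y$ over $\Delta$, for
  each algebra $Y$ of the earlier cells over any $\Delta$, natural in
  homomorphisms and compatible with pullback,
\item a map $d : \Theta(D) \times L \to D$ over $\Gamma$ which extends $b_D$.
\end{itemize}
An algebra for the longer list is an algebra $Y$ for the earlier cells, with an
extension $c_Y : \Theta(Y) \times L \to Y$ of $b_Y$ such that
$T \circ c_Y = d \circ (\Theta(T) \times L)$. A \textbf{homomorphism} is a map of
families which commutes strictly with all the $c_Y$.
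\end{definition}

Fix a cell signature. Pullbacks of algebras along maps over $\Gamma$ are
algebras. We call a homomorphism a fibration, or a weak equivalence, if its
underlying map in $\E$ is one.

\begin{lemma}\label{presentable}
The category of algebras over $\Delta$ is locally presentable. The forgetful
functor to families creates limits, is accessible, and has a left adjoint.
\end{lemma}

\begin{proof}
Adding a cell amounts to forming an inserter, for $c_Y$, and then an equifier,
for the equation with $b_Y$. The functors involved are accessible by (A1). So
the category and the forgetful functor are accessible
\cite[2.72, 2.76]{adamek-rosicky}. On a limit of the underlying families of
algebras, the maps $c_Y$ are induced from the projections. They extend the
boundaries, since the projections are jointly monic and boundaries are natural.
Thus limits are created. A complete accessible category is locally presentable,
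and an accessible functor between such categories which preserves limits has a
left adjoint \cite[2.47, 1.66]{adamek-rosicky}.
\end{proof}

\subsection{Moving algebra structures}

We need two ways of producing new algebras from old ones.

\begin{lemma}\label{pushforward}
Let $u : \Delta' \to \Delta$ be a map over $\Gamma$, let $Z$ be an algebra over
$\Delta$, and let $M \to u^*Z$ be a homomorphism. Let $N \to Z$ be the
pushforward of $M$ along $u^*Z \to Z$. Then $N$ has an algebra structure for
which $N \to Z$ and the counit $\varepsilon : u^*N \to M$ are homomorphisms.
\end{lemma}

\begin{proof}
Suppose that this has been done for the earlier cells. Regard
$\Theta(N) \times L$ as an object over $Z$ by means of $c_Z$, and define $c_N$ as
the transpose of
\[ u^*(\Theta(N) \times L) \cong \Theta(u^*N) \times L
   \xrightarrow{\ \Theta(\varepsilon) \times L\ } \Theta(M) \times L
   \xrightarrow{\ c_M\ } M. \]
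Both maps then commute with the new operation. The transpose of $b_N$ is
$\varepsilon \circ b_{u^*N} = b_M \circ (\Theta(\varepsilon) \times K)$, so $c_N$
extends $b_N$.
\end{proof}

\begin{lemma}\label{transfer}
Let $j : B \to B'$ be an acyclic cofibration over $\Gamma$, possibly an identity.
Let $Y$ and $Z$ be fibrant algebras over $B$ and $B'$ respectively, and let
$Y \to j^*Z$ be a homomorphism. Factor $Y \to Z$ as an acyclic cofibration
$Y \to Y'$ followed by a fibration $q : Y' \to Z$. Then $Y'$ has an algebra
structure over $B'$ for which $q$ and $Y \to j^*Y'$ are homomorphisms. Moreover,
$Y \to j^*Y'$ is a weak equivalence.
\end{lemma}

\begin{proof}
The family $Y'$ is fibrant, so $j^*Y' \to Y'$ is an acyclic cofibration. Hence
$Y \to j^*Y'$ is a monomorphism and a weak equivalence. For any argument functor,
consider
\[ \Theta(Y) \longrightarrow \Theta(j^*Y') \cong j^*\Theta(Y')
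   \longrightarrow \Theta(Y'). \]
The first map is an acyclic cofibration by (A1) and (A3). The second is the
pullback of $j$ along a fibration, by (A2), so it is one too.

Suppose that the earlier cells have been dealt with, so that $b_{Y'}$ is defined.
Since the model structure is simplicial, the inclusion
\[ (\Theta(Y) \times L) \cup (\Theta(Y') \times K)
   \longrightarrow \Theta(Y') \times L \]
is an acyclic cofibration. Map its domain to $Y'$ using $c_Y$ and $b_{Y'}$. These
agree on $\Theta(Y) \times K$, because boundaries are natural and compatible with
pullback. Map its codomain to $Z$ by $c_Z \circ (\Theta(q) \times L)$. This gives
a lifting problem against $q$, and any solution serves as $c_{Y'}$.
\end{proof}

\subsection{Small subalgebras}

The Mahlo property enters only through the next lemma. Its proof is the closure
argument of Dybjer and Setzer \cite{dybjer-setzer}, applied to subobjects.

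\begin{lemma}\label{skolem}
Let $Z$ be an algebra over a small object $B$, and let $\Phi$ assign a small
subobject of $Z$ to each small subobject of $Z$. There are a regular cardinal
$\lambda$ with $\kappa_0 < \lambda < \kappa$, and an increasing chain
$(Y_\alpha)_{\alpha<\lambda}$ of small subobjects with
$\Phi(Y_\alpha) \subseteq Y_{\alpha+1}$, whose union $Y_\lambda$ is a small
subalgebra.
\end{lemma}

\begin{proof}
Define $Y_\alpha$ for all $\alpha < \kappa$. Start with the empty subobject and
take unions at limits. Let $Y_{\alpha+1}$ be the union of $Y_\alpha$, of
$\Phi(Y_\alpha)$, and of the images of $\Theta(Y_\alpha) \times L$ under $c_Z$
for all cells. Each $Y_\alpha$ is small, by (A2) and the regularity of $\kappa$.

By (A4) each of the finitely many cells gives a club. As $\kappa$ is Mahlo, their
intersection contains a regular $\lambda > \kappa_0$. For each cell,
$\Theta(Y_\lambda)$ is the union of the $\Theta(Y_\alpha)$ with
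$\alpha < \lambda$, so $c_Z$ maps $\Theta(Y_\lambda) \times L$ into $Y_\lambda$.
The restricted operations extend the boundaries, by naturality and induction on
the list of cells.
\end{proof}

\textbf{Remark:} Condition (A4) does not follow from the others. In simplicial
sets, let $D$ be the discrete set $\kappa$, let $Y_\xi$ denote the part of $Y$
over $\xi$, and consider the constructor with arguments
$\coprod_{\beta<\kappa}\prod_{\xi<\beta}Y_\xi$ and decoding $\beta$. It satisfies
(A1)--(A3), but every algebra for it over the point maps onto $\kappa$. This is
the way in which the ordinals, or the iterative sets, fail to be small.

\section{The large inductive algebra}

In this section we ignore size at first, and construct the membership family
$d \mapsto \fib T\,d$. We then show that it is $U$-like.

\subsection{Existence}

\begin{definition}
An algebra $Z$ is \textbf{inductive} if every homomorphism $M \to Z$ which is a
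fibration has a section which is a homomorphism.
\end{definition}

\begin{proposition}\label{large}
There is an inductive algebra $W$ over $\Gamma$ such that $W \to D$ is a
fibration. In particular, $W$ is fibrant.
\end{proposition}

\begin{proof}
Apply the left adjoint of Lemma \ref{presentable} to a generating set of acyclic
cofibrations of $\E/D$. The homomorphisms with the right lifting property against
the resulting set are the fibrations. By the small object argument, the map from
the initial algebra $0$ to $D$ factors as $0 \to W \to D$, where the second map
is a fibration and the first lifts against all fibrations of algebras. Lifting it
against $M \to W$ gives the required section.
\end{proof}

\begin{lemma}\label{stable}
If $Z$ is an inductive algebra over $\Gamma$ and $u : \Delta \to \Gamma$ is a
fibration, then $u^*Z$ is inductive.
\end{lemma}

\begin{proof}
Let $M \to u^*Z$ be a fibration of algebras. The homomorphism $N \to Z$ of
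Lemma \ref{pushforward} is a fibration, being the pushforward of a fibration
along a fibration. So it has a homomorphic section $s$, and
$\varepsilon \circ u^*s$ is a homomorphic section of $M \to u^*Z$.
\end{proof}

\subsection{$U$-likeness}

\begin{lemma}\label{locally}
Let $B$ be a small fibrant object and $u : B \to \Gamma$ any map. Then $u^*W$ is
essentially $U$-small, as a type in the context $B$.
\end{lemma}

\begin{proof}
Choose a solution for every lifting problem of a generating acyclic cofibration
against $u^*W \to B$. For a small subobject $Y \subseteq u^*W$, fewer than
$\kappa$ of these problems have their top map landing in $Y$. Let $\Phi(Y)$ be
the union of the images of their chosen solutions. Lemma \ref{skolem} gives a
small subalgebra $Y_\lambda$. Since $\lambda$ is regular and above $\kappa_0$,
the top map of any such lifting problem against $Y_\lambda \to B$ lands in some
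$Y_\alpha$. The problem is then solved in $Y_{\alpha+1}$. So $Y_\lambda \to B$ is
a small fibration.

Factor $u$ as an acyclic cofibration $j : B \to B'$ followed by a fibration
$v : B' \to \Gamma$. Lemma \ref{transfer}, applied to the inclusion
$Y_\lambda \to j^*v^*W$, gives a fibration of algebras $Y' \to v^*W$ and a weak
equivalence $Y_\lambda \to j^*Y'$. By Lemma \ref{stable} the fibration has a
section. Pulling back along $j$, we see that $u^*W$ is a retract of $j^*Y'$ over
$B$. A weak equivalence between fibrations is an equivalence of types, so $j^*Y'$
is essentially $U$-small. The claim follows from (S2).
\end{proof}

\begin{theorem}\label{u-like}
There are a small fibration $S \to \Gamma$ and a weak equivalence $W \to S$ over
$\Gamma$.
\end{theorem}

\begin{proof}
It is enough to find a section of the fibration $\Small(W) \to \Gamma$. We show
that this fibration is acyclic. Consider a lifting problem against a generating
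cofibration, with bottom map $B_0 \to \Gamma$. The object $B_0$ is small, so the
small object argument gives an acyclic cofibration $B_0 \to B$ with $B$ small and
fibrant. As $\Gamma$ is fibrant, the bottom map extends to $u : B \to \Gamma$.

The type $u^*\Small(W) \cong \Small(u^*W)$ is inhabited by Lemma \ref{locally},
and it is a proposition by (S1). It is therefore contractible, which means that
$u^*\Small(W) \to B$ is an acyclic fibration. The lifting problem factors through
this map, so it has a solution.
\end{proof}

\section{The hereditary algebra}\label{section-hereditary}

The object $S$ has the right size and homotopy type, but the constructors act on
it only up to homotopy. We now generate an algebra from the constructors,
together with an operation which makes it an acyclic fibration over $S$. Unlike
free fillers over $\Gamma$, this operation is compatible with pullback. That will
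let us bound the size one fibre at a time.

\subsection{Extension operations}

For an object $Y$ over $S$, let $Y^+ \to S$ be its partial map classifier in
$\E/S$. An element of $Y^+$ consists of a map $s$ from a representable to $S$, a
subobject $\varphi$ of that representable, and a lift $\varphi \to Y$ of
$s|_\varphi$. The total lifts form a monomorphism $\eta : Y \to Y^+$. An
\emph{extension operation} on $Y$ is a retraction $\ext : Y^+ \to Y$ of $\eta$
over $S$.

The map $Y^+ \to S$ has the right lifting property against all monomorphisms.
Hence $Y \to S$ is an acyclic fibration if and only if $Y$ has an extension
operation (compare \cite{gambino-sattler}). By the description of its elements,
the functor $(-)^+$ commutes with pullback along maps into $\Gamma$, preserves
monomorphisms, and preserves $\lambda$-filtered colimits for regular
$\lambda > \kappa_0$. It sends small objects over a small base to small objects.

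\begin{lemma}\label{bridge}
There are an algebra $W'$ over $\Gamma$, a homomorphism $W' \to W$ which is a
weak equivalence, and an acyclic fibration $W' \to S$ over $\Gamma$.
\end{lemma}

\begin{proof}
Factor the graph $W \to W \times_\Gamma S$ of the map in Theorem \ref{u-like} as
an acyclic cofibration $W \to W'$ followed by a fibration. The two projections
from $W'$ are fibrations, and they are weak equivalences by two-out-of-three. Now
apply Lemma \ref{transfer} to the factorisation $W \to W' \to W$ of the identity.
\end{proof}

Fix an extension operation on $W'$.

\begin{definition}
An \textbf{extension algebra} is an algebra $Y$ over $\Gamma$ with a homomorphism
$Y \to W'$ and an extension operation which this homomorphism preserves. A
morphism of extension algebras is a homomorphism over $W'$ which preserves the
extension operations.
\end{definition}

The category of extension algebras is obtained from the category of algebras over
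$W'$ by one more inserter and one more equifier, and its limits are created
there. As in Lemma \ref{presentable}, it is locally presentable.

\begin{definition}
The \textbf{hereditary algebra} $H$ is the initial extension algebra.
\end{definition}

Since $H \to S$ is an acyclic fibration, $H$ is fibrant. By two-out-of-three over
$S$, the map $H \to W'$ is a weak equivalence. Hence so is the homomorphism
$w : H \to W' \to W$.

\subsection{Smallness}

\begin{proposition}\label{small}
The map $H \to \Gamma$ is small.
\end{proposition}

\begin{proof}
Let $u : B \to \Gamma$ be a map from a representable. The object $u^*S$ is small,
so we may apply Lemma \ref{skolem} to $u^*H$, with $\Phi(Y)$ the image of $Y^+$
under $\ext$. We obtain a small subalgebra $Y_\lambda \subseteq u^*H$. It is
closed under $\ext$, because $(-)^+$ preserves $\lambda$-filtered colimits.

Let $N \subseteq H$ be the largest subobject with $u^*N \subseteq Y_\lambda$. It
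exists because $u^*$ preserves unions. For each cell we have
\[ u^*(\Theta(N) \times L) \cong \Theta(u^*N) \times L
   \subseteq \Theta(Y_\lambda) \times L,
   \qquad u^*(N^+) \cong (u^*N)^+ \subseteq Y_\lambda^+. \]
The operations map the right-hand sides into $Y_\lambda$, and $u^*$ preserves
images. So $N$ is closed under all the $c_H$ and under $\ext$. Thus
$N \subseteq H$ is a morphism of extension algebras. It has a section by
initiality, so $N = H$. It follows that $u^*H = Y_\lambda$, which is small.
\end{proof}

\subsection{The induction principle}

\begin{lemma}\label{projective}
Every homomorphism $q : P \to H$ which is an acyclic fibration has a homomorphic
section.
\end{lemma}

\begin{proof}
The identity of $P$ and the map $\ext \circ\, q^+ : P^+ \to H$ form a lifting
problem of the monomorphism $\eta : P \to P^+$ against $q$. A solution is an
extension operation on $P$ which is preserved by $q$. So $q$ is a morphism of
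extension algebras, and initiality provides a section.
\end{proof}

\begin{proposition}\label{inductive}
The algebra $H$ is inductive.
\end{proposition}

\begin{proof}
Let $M \to H$ be a fibration of algebras. By Lemma \ref{transfer}, the composite
$M \to H \to W$ factors through homomorphisms $M \to M' \to W$, where the first
is a weak equivalence and the second is a fibration. As $W$ is inductive, the
second has a homomorphic section.

Form the algebra $N := M' \times_W H$. Its projection to $H$ is a fibration with
a homomorphic section $s$. The projection $N \to M'$ is a pullback of $w$ along a
fibration, so it is a weak equivalence. Hence $M \to N$ is a weak equivalence.

It remains to move $s$ from $N$ to $M$. Apply Lemma \ref{transfer} once more, to
the graph $M \to M \times_H N$. This gives homomorphisms
\[ M \longrightarrow P \longrightarrow M \times_H N, \]
a weak equivalence followed by a fibration. The composite $P \to N$ is a
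fibration, because $M \to H$ is one, and it is a weak equivalence by
two-out-of-three. By Lemma \ref{projective}, its pullback along $s$ has a
homomorphic section. In other words, $s$ lifts to a homomorphism $H \to P$.
Composing with $P \to M$, which is a homomorphism over $H$, we get the desired
section of $M \to H$.
\end{proof}

\begin{theorem}\label{hereditary}
Every cell signature has a small fibrant algebra whose pullback along any
fibration $\Delta \to \Gamma$ is inductive.
\end{theorem}

\begin{proof}
Take $H$, and combine Propositions \ref{small} and \ref{inductive} with
Lemma \ref{stable}.
\end{proof}

\section{Models of induction-recursion}

We return to the syntax. We first treat the signatures of
Section \ref{section-signatures} in an arbitrary model, and then specialise to
simplicial sets.

\subsection{Interpreting the rules}

\begin{theorem}\label{main}
In any model, and for any Mahlo cardinal $\kappa > \kappa_0$, the universe
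$U_\kappa$ has the higher inductive-recursive type of every signature, over every
context.
\end{theorem}

\begin{proof}
By Proposition \ref{telescopes}, each point constructor gives a cell, with
$\emptyset \subseteq \Sim^0$ and the map $d_c$. The recursion which defines the
value of a point term uses only pullbacks, exponentials and the constructors. It
therefore defines a map $\Theta(Y) \to Y$ for every algebra $Y$ of these cells,
natural in $Y$ and compatible with pullback. So each path constructor gives a
cell, with $\partial\Sim^1 \subseteq \Sim^1$, the boundary $(l_p,r_p)$ and the
map $e_p$.

Let $H$ be the algebra of Theorem \ref{hereditary}. It is a small fibration over
$\Gamma$, so up to isomorphism it is the type named by a term $X : U_\kappa$. Its
structure maps give the terms $T$, $c$ and $p$. The equation
$T(c\,x) \equiv d_c(T x)$ is an equality of maps in $\E$, and it holds because
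$H$ is an algebra.

For the path constructors we make a standard comparison, as in
\cite{lumsdaine-shulman}. Let $M$ be a fibration over $X$. By path induction, the
type of dependent paths over a path $q$ is equivalent to the type of simplicial
paths in $M$ which lie over $q$ and have the same endpoints. Indeed, for constant
$q$ both are identity types of a fibre. By path induction again, this equivalence
sends $\apd_s(q)$ to a path homotopic to $s \circ q$, for any section $s$.
Likewise $\ap_T(q)$ is homotopic to $T \circ q$. Since $T \circ p(x)$ is equal to
$e_p(T x)$, we obtain the identification $\ap_T(p\,x) = e_p(T x)$.

Finally, let $\Delta$ be the context which extends $\Gamma$ by the motive and the
methods. The projection $u : \Delta \to \Gamma$ is a fibration, and the motive is
a fibration $\widetilde M \to u^*H$. The methods $m_c$, and the simplicial paths
corresponding to the methods $m_p$, make this map a homomorphism. As $u^*H$ is
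inductive, there is a homomorphic section, which we take as $\elim$. It commutes
strictly with the point constructors, which is the rule
$\elim(c\,x) \equiv m_c(\tilde x)$. It also commutes strictly with the simplicial
paths. By the comparison above, this yields
$\apd_{\elim}(p\,x) = m_p(\tilde x)$.
\end{proof}

\begin{corollary}
Suppose that a Grothendieck $\infty$-topos is presented by a model, and that
there are infinitely many Mahlo cardinals above $\kappa_0$. Then the model
interprets HoTT with an infinite hierarchy of univalent universes, each closed
under higher inductive-recursive types. In particular, this theory is consistent
relative to ZFC with infinitely many Mahlo cardinals.
\end{corollary}

\begin{proof}
Use an increasing sequence of Mahlo cardinals for the universes, and interpret
the declarations one after another by Theorem \ref{main}. For the last claim,
take simplicial sets, where the empty type has no closed term.
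\end{proof}

\subsection{Dybjer--Setzer codes}\label{section-codes}

Dybjer and Setzer replace the schema by a type $\Code$ of definitions
\cite{dybjer-setzer}. It is the W-type with constructors $\iota(d)$ for $d : D$,
$\sigma(A,f)$ for $A : U$ and $f : A \to \Code$, and $\delta(A,F)$ for $A : U$
and $F : (A \to D) \to \Code$. Given $(X,T)$, the arguments described by a code
are
\[
  \Arg(\iota(d)) \equiv 1, \qquad
  \Arg(\sigma(A,f)) \equiv \sum_{a:A}\Arg(f\,a), \qquad
  \Arg(\delta(A,F)) \equiv \sum_{g:A\to X}\Arg(F(T \circ g)).
\]
An element of $\Arg(\gamma)$ decodes to the $d$ at which this recursion ends.
Their rules are those of Definition \ref{def-rules} for one point constructor,
with $\Arg(\gamma)$ in place of $\Theta_c[X]$ and with the inductive hypotheses
defined by a similar recursion. The code $\gamma$ may be a variable. The number
of arguments may also depend on their values, so this is not an instance of
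Theorem \ref{main}.

In the simplicial model, W-types are the initial algebras of polynomial functors
on the underlying category, these being Kan fibrations
\cite{berg-moerdijk,kapulkin-lumsdaine}. Thus an $n$-simplex of $\Code$ has
exactly one of the three forms, with data given over $\Sim^n$, and the relation
of being an immediate subcode is well-founded.

Let $\gamma$ be a code in the context $\Gamma$, let $Y$ be a family over
$\Delta$, and let $x$ be an $n$-simplex of $\Delta$. A \emph{run} in $Y$ at $x$
is a finite sequence of choices, starting from the code $\gamma(x)$. At
$\sigma(A,f)$ one chooses a section $a$ of $A$ over $\Sim^n$ and continues with
$f\,a$. At $\delta(A,F)$ one chooses a map $g : A \to x^*Y$ over $\Sim^n$ and
continues with $F(T \circ g)$. A run is \emph{complete} if it has reached a code
$\iota(d)$. The complete runs form a simplicial set $\Theta_\gamma(Y)$ over
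$\Delta$.

\begin{proposition}\label{codes}
In simplicial sets, $\Theta_\gamma$ is an argument functor.
\end{proposition}

\begin{proof}
The construction commutes with pullback. A run consists of finitely many maps out
of small objects, which gives (A1). If $Y$ is small, each run has fewer than
$\kappa$ extensions by one step. So there are fewer than $\kappa$ runs at each
simplex, and $\Theta_\gamma(Y)$ is small.

Let $Y$ be fibrant. We show, by induction on a code over $\Sim^n$, that every
section of $\Theta_\gamma(Y)$ over a horn extends to $\Sim^n$. For $\iota(d)$
this is trivial. For $\delta(A,F)$, the first component of the section extends to
a section $g$ of the Kan fibration $Y^A \to \Sim^n$. The remaining components
form a section over the horn for the subcode $F(T \circ g)$, and this extends by
induction. The case of $\sigma(A,f)$ is the same with $A$ in place of $Y^A$. This
proves (A2).

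By (A2), it suffices to check (A3) over the vertices of $\Delta$. We use
induction on a code over a vertex. For $\delta(A,F)$, the map
$\Theta_\gamma(Y) \to \Theta_\gamma(Y')$ lies over the weak equivalence
$Y^A \to Y'^A$. The projections to $Y^A$ and $Y'^A$ are Kan fibrations, by (A2)
for the code $F(T \circ g)$ over these bases. On the fibres over a vertex $g$ we
have a weak equivalence, by induction. Hence the map is a weak equivalence. The
case of $\sigma(A,f)$ is again the same, and that of $\iota(d)$ is trivial.

For (A4), there are fewer than $\kappa$ runs in $Y_\alpha$ altogether. Let
$\mu(\alpha) < \kappa$ bound the sizes of the arities $A$ which they reach, and
let $C$ be the club of ordinals closed under $\mu$. Take a regular
$\lambda \in C$ and a run in $Y_\lambda$. If an initial segment of it is a run in
$Y_\alpha$ with $\alpha < \lambda$, then the next arity has size less than
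$\lambda$. So the next initial segment is a run in some $Y_\beta$ with
$\beta < \lambda$. After finitely many steps we reach the whole run.
\end{proof}

\subsection{Necessity of the Mahlo property}

\begin{theorem}\label{simplicial}
For an inaccessible cardinal $\kappa$, the following are equivalent in the
simplicial model:
\begin{enumerate}
\item $\kappa$ is Mahlo,
\item $U_\kappa$ has the higher inductive-recursive type of every signature,
\item $U_\kappa$ satisfies the Dybjer--Setzer rules for every type $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is Theorem \ref{main}. For (3), apply
Theorem \ref{hereditary} to the single cell given by Proposition \ref{codes},
over a context which contains the code as a variable. By induction on codes,
$\Arg(\gamma)$ is interpreted by $\Theta_\gamma(Y)$. By the same induction, the
inductive hypotheses for a motive $M$ are the fibres of
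$\Theta_\gamma(\widetilde M) \to \Theta_\gamma(Y)$, and the hypotheses supplied
by a section are given by applying $\Theta_\gamma$ to it. The rules then follow
as in the proof of Theorem \ref{main}.

Conversely, assume (2) or (3), and let $C \subseteq \kappa$ be a club. Let $D$ be
the discrete simplicial set $\kappa$. Regarding each ordinal as a discrete small
type gives a map $D \to U_\kappa$, so decodings can serve as arities. Consider
three point constructors, which can also be combined into one code:
\begin{align*}
  T(\mathsf{zero}) &\equiv \omega, \\
  T(\mathsf{next}\,x) &\equiv \text{the least element of $C$ above } T x, \\
  T(\mathsf{lim}\,x\,g) &\equiv \sup\nolimits_{\xi < T x} T(g\,\xi)
     \qquad\text{for } g : T x \to X.
\end{align*}
Let $R$ be the set of values of $T$ on the vertices of $X$. As $X$ is small,
$\lambda := \sup R$ is less than $\kappa$. Because of $\mathsf{zero}$ and
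$\mathsf{next}$, the set $R$ is nonempty and has no greatest element, and $C$ is
unbounded in $\lambda$. Hence $\lambda \in C$ and $\lambda \notin R$.

Suppose that $\lambda$ has cofinality less than $\lambda$. Choose a vertex $x$
such that $T x$ is at least this cofinality, and choose vertices $g\,\xi$, for
$\xi < T x$, whose decodings are cofinal in $\lambda$. Then
$T(\mathsf{lim}\,x\,g) = \lambda$ belongs to $R$, a contradiction. So $\lambda$
is regular, and $\kappa$ is Mahlo.
\end{proof}

\section{Induction-recursion at every type level}

Ordinary induction-recursion produces an element of $\Po^\infty_U D$. Gylterud
and Stenholm study the whole hierarchy $\Po^n_U$, and path constructors let us
carry out induction-recursion at each of its levels. In this section we work
inside type theory. We assume that $U$ contains the spheres and has all higher
inductive-recursive types, as it does in the models of Theorem \ref{main}.

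\begin{theorem}\label{truncated}
Let $D$ be locally $U$-small, let $n \ge -1$, and fix a finite list of point
constructors. There is $(X,T) : \Po^{n+1}_U D$ carrying these constructors, with
the following induction principle. For any family $M$ of $n$-types over $X$ and
any methods $m_c$, there is $\elim : \prod_{x:X} M\,x$ with
$\elim(c\,x) \equiv m_c(\tilde x)$.
\end{theorem}

\begin{proof}
We apply the hubs and spokes of \cite[Section 7.3]{hottbook} to the fibres of
$T$. By local smallness, identity types of $D$ may be used in arities, after
replacing them by small copies. Add to the signature a point constructor and a
path constructor
\[
  \hub(r,h) : X, \qquad \spoke(r,h,s) : r\,s = \hub(r,h),
\]
where $r : S^{n+1} \to X$ is a recursive argument, and
$h : \prod_{s} T(r\,s) = T(r\,\base)$ and $s : S^{n+1}$ are side arguments. The
hub decodes to $T(r\,\base)$ and the spoke decodes to $h\,s$. Let $(X,T)$ be the
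resulting type.

A map $S^{n+1} \to \fib T\,d$ consists of $r : S^{n+1} \to X$ and
$k : \prod_s T(r\,s) = d$. Put $h\,s := k\,s \cdot (k\,\base)^{-1}$. Then we have
\begin{align}
  \ap_T(\spoke(r,h,s)) \cdot k\,\base
    &= h\,s \cdot k\,\base \label{step-decode}\\
    &= k\,s. \label{step-cancel}
\end{align}
Step (\ref{step-decode}) is the decoding rule for the spoke, and step
(\ref{step-cancel}) cancels an inverse. So $(r\,s, k\,s)$ is equal to
$(\hub(r,h), k\,\base)$ in the fibre, for all $s$. Thus every map from $S^{n+1}$
to the fibre is homotopic to a constant map. As in the proof of
\cite[Lemma 7.3.1]{hottbook}, the fibre is therefore an $n$-type.

For the induction principle we must supply methods for the two new constructors.
Given $r' : \prod_s M(r\,s)$, transport along the spokes gives a map
$S^{n+1} \to M(\hub(r,h))$. Its codomain is an $n$-type, so it comes with a
homotopy to a constant map. The constant is the method for the hub, and the
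homotopy is the method for the spokes.
\end{proof}

At the lowest level we obtain a univalent form of the Mahlo principle of Setzer
\cite{setzer}.

\begin{corollary}\label{univalent-mahlo}
For any function $F : \Po^\infty_U U \to \Po^\infty_U U$ there is a least subtype
of $U$ which contains $\mathbb{N}$ and is closed under $\Sigma$-types,
$\Pi$-types, identity types and $F$. It is given by an embedding
$T : X \hookrightarrow U$ with $X : U$. So it is a small univalent universe, and
its codes decode judgementally.
\end{corollary}

\begin{proof}
The universe $U$ is locally $U$-small by univalence, so Theorem \ref{truncated}
applies with $D := U$ and $n := -1$. Take one point constructor for each type
former, and two for $F$. Both of the latter take $a : X$ and $b : T\,a \to X$;
write $(A',B')$ for $F(T\,a, T \circ b)$. The first decodes to $A'$. The second
takes a further side argument $z : A'$ and decodes to $B'\,z$. If $Q$ is any
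propositional predicate on $U$ with the same closure properties, then induction
with the motive $Q \circ T$ shows that $Q$ holds of every $T\,x$.
\end{proof}

\section{Conclusion and future work}

We have shown that inductive-recursive and higher inductive-recursive types exist
in univalent models, with judgemental computation on point constructors. A Mahlo
cardinal suffices in a presentation of any Grothendieck $\infty$-topos, provided
it is large enough, and in simplicial sets it is also necessary. The proof
separates the homotopy type of the definition, which is given by a large
membership family, from its size and from its strict equations.

\subsection{Related work}

The closest earlier model is that of Dybjer and Setzer \cite{dybjer-setzer}, and
the use of a Mahlo cardinal to bound the arities is theirs. In their model every
type is a set, so the conflict between fibrancy, size and strictness does not
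arise. Hancock, McBride, Ghani, Malatesta and Altenkirch \cite{hancock} show that
induction-recursion with a small target reduces to indexed inductive types, by
passing to the fibres of the decoding. Our algebra $W$ is the large, homotopical
counterpart of their construction. The case of a large target is what requires
Theorem \ref{u-like} and Section \ref{section-hereditary}.

Lumsdaine and Shulman \cite{lumsdaine-shulman} interpret higher inductive types
by combining constructors with fibrant replacement. Proposition \ref{large} is a
variant of their construction. They work without universes, and they point out
that fibrant replacement does not preserve the smallness of fibres. Cubical
treatments of higher inductive types \cite{chm,cavallo-harper} avoid this by
using filling operations which commute with substitution. They do not cover
arities which depend on a decoding. Our extension operation serves the same
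purpose as their filling operations, and algebras generated freely by such an
operation are akin to Swan's W-types with reductions \cite{swan}. The lifting
argument in Lemma \ref{transfer} is the familiar homotopy transfer of algebraic
structure \cite{berger-moerdijk}, and the last step of
Proposition \ref{inductive} is Brown's factorisation \cite{brown}.

From Gylterud and Stenholm \cite{gylterud-stenholm} we have taken the notion of
$U$-likeness and the hierarchy $\Po^n_U$. Our construction resembles theirs. One
difference is that their $V^n$ is a subtype of a large W-type and is itself
large. Our $H$ maps to the large algebra by an equivalence and is small.

\subsection{Future work}

We have not treated indexed induction-recursion, nor syntactic constructors whose
boundaries involve operations such as concatenation of paths. The internal codes
of Dybjer and Setzer have been interpreted only in simplicial sets, where the
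type of codes has no cells added by fibrant replacement. Finally, our proofs use
the axiom of choice. A constructive version in cubical sets would be needed to
account for the way these types compute in Cubical Agda.

\end{document}
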